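\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\VA}{\mathrm{VA}}
\newcommand{\cA}{\mathcal A}

\title[Word problem in virtual Artin groups]{Retractions and word problem in virtual Artin groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'alvez Mateos, Gavazzi and Paris proved that the word problem in a virtual Artin group is solvable as soon as it is solvable in each free of infinity standard parabolic subgroup.
We give a short proof of this theorem, which uses only the basic properties of the canonical representation of a Coxeter group and the normal form theorem for amalgamated products.
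We show that the rule which retracts an Artin group onto a standard parabolic subgroup also respects the defining relations of a virtual Artin group.
This gives at once the embedding of standard parabolic subgroups and a test for membership in them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $\Gamma$ is a Coxeter graph with finite vertex set $S$ and Coxeter matrix $(m_{s,t})_{s,t\in S}$.
Thus $m_{s,s}=1$, and $m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$ when $s\neq t$.
Write $\Pi(a,b,m)$ for the word $aba\cdots$ with $m$ letters.
The generators $S$ and the relations $\Pi(s,t,m_{s,t})=\Pi(t,s,m_{s,t})$, for $s\ne t$ and $m_{s,t}\neq\infty$, present the \emph{Artin group} $A[\Gamma]$.
Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W[\Gamma]$.
Bellingeri, Paris and Thiel \cite{BPT23} combined these two presentations in order to generalize Kauffman's virtual braid groups \cite{Kau99}.

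\begin{defin}
The \emph{virtual Artin group} $\VA[\Gamma]$ has two generators $\sigma_s$ and $\tau_s$ for each $s\in S$.
They are subject to $\tau_s^2=1$ and, for each ordered pair of distinct $s,t\in S$ with $m=m_{s,t}\ne\infty$, to
\begin{gather*}
\Pi(\sigma_s,\sigma_t,m)=\Pi(\sigma_t,\sigma_s,m)\,,\qquad
\Pi(\tau_s,\tau_t,m)=\Pi(\tau_t,\tau_s,m)\,,\\
\sigma_s\,\Pi(\tau_t,\tau_s,m-1)=\Pi(\tau_t,\tau_s,m-1)\,\sigma_r\,,
\end{gather*}
where $r$ is the last letter of $\Pi(t,s,m)$.
\end{defin}

For $X\subseteq S$, let $\Gamma_X$ be the Coxeter graph with matrix $(m_{x,y})_{x,y\in X}$, and let $\cA_X=\{\sigma_x,\sigma_x^{-1},\tau_x\mid x\in X\}$.
The set of words over $\cA_X$ is $\cA_X^*$.
We abbreviate $\cA_S$ to $\cA$, and $\overline\omega$ stands for the value in $\VA[\Gamma]$ of a word $\omega\in\cA^*$.
The inclusion $\cA_X\subseteq\cA$ induces a homomorphism $\iota_X:\VA[\Gamma_X]\to\VA[\Gamma]$, whose image is the \emph{standard parabolic subgroup} $\VA_X[\Gamma]$.
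One calls $X$ \emph{free of infinity} when all the $m_{x,y}$ with $x,y\in X$ are finite.
Our purpose is to give a short proof of the main result of \cite{GGP26}.

\begin{thm}[G\'alvez Mateos--Gavazzi--Paris {\cite[Theorem 1.4]{GGP26}}]\label{thm1_1}
Suppose that $\VA_X[\Gamma]$ has a solvable word problem whenever $X\subseteq S$ is free of infinity.
Then so does $\VA[\Gamma]$.
\end{thm}

As in \cite{GGP26}, the last step is an induction in which $\VA[\Gamma]$ is split as an amalgamated product.
The real work is to show that $\iota_X$ is injective and to decide membership in its image.
In \cite{GGP26} this is done by passing to the kernel of the homomorphism $\VA[\Gamma]\to W[\Gamma]$, $\sigma_s\mapsto1$, $\tau_s\mapsto s$.
By a theorem of \cite{BPT23}, this kernel is an Artin group with one generator for each root, so usually of infinite rank.
Its Coxeter graph is compared with the analogous graph for $\Gamma_X$ by means of minimal double coset representatives.
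Words are translated into the new generators by an algorithm of \cite{BPT23}, and translated back using the depth of roots.
Membership is then decided by Tits' solution to the word problem in the quotient, and by the retraction theorem of \cite{BP23} in the kernel.
We replace all of this by the following statement, which we check directly on the defining relations.

\begin{thm}\label{thm1_2}
For each $X\subseteq S$ there is a computable map $\pi_X^*:\cA^*\to\cA_X^*$ with the following properties.
\begin{itemize}
\item[(1)] $\pi_X^*(\omega)=\omega$ for all $\omega\in\cA_X^*$.
\item[(2)] If $\omega$ and $\mu$ are equal in $\VA[\Gamma]$, then $\pi_X^*(\omega)$ and $\pi_X^*(\mu)$ are equal in $\VA[\Gamma_X]$.
\end{itemize}
\end{thm}

The two facts needed for the induction, which contain Theorems 1.1 and 1.6 of \cite{GGP26}, are immediate consequences.

\begin{corl}\label{corl1_3}
Let $X\subseteq S$.
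\begin{itemize}
\item[(1)] The homomorphism $\iota_X$ is injective.
\item[(2)] For $\omega\in\cA^*$, we have $\overline\omega\in\VA_X[\Gamma]$ if and only if $\overline\omega=\overline{\pi_X^*(\omega)}$.
\end{itemize}
\end{corl}

\begin{proof}
Two words over $\cA_X$ that are equal in $\VA[\Gamma]$ are fixed by $\pi_X^*$, hence are equal in $\VA[\Gamma_X]$.
This is (1).
If $\overline\omega=\overline\mu$ with $\mu\in\cA_X^*$, then $\overline{\pi_X^*(\omega)}=\overline{\pi_X^*(\mu)}=\overline\mu=\overline\omega$.
The converse in (2) holds because $\pi_X^*(\omega)\in\cA_X^*$.
\end{proof}

For Artin groups, the analogue of Theorem \ref{thm1_2} is known.
It originates in a retraction of Salvetti complexes due to Godelle--Paris \cite{GP12}, is implicit in Charney--Paris \cite{CP14}, and was made explicit by Blufstein--Paris \cite{BP23}.
Algebraic proofs were given by Godelle \cite{God23} and by Digne--Godelle--Michel \cite{DGM24}.
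Our map is defined by the same rule as theirs.
Our verification follows the pattern of \cite{DGM24}, which uses that the two sides of a braid relation carry the same roots in opposite orders, and distinguishes the same three cases as we do.
What we add is the observation that the symbols $\sigma$ and $\tau$ also occur in opposite orders on the two sides of a mixed relation.
So, if $\sigma_s$ and $\tau_s$ are \emph{both} treated as lifts of $s$, each root carries the same symbol on both sides, and the rule applies to $\VA[\Gamma]$ itself.
For virtual braids and $\Gamma_X$ connected, it is the familiar operation of erasing strands.

Section \ref{sec2} states the textbook results that we assume and proves two elementary lemmas on roots.
No other result is taken from the literature.
Theorem \ref{thm1_2} is proved in Section \ref{sec3}, and Theorem \ref{thm1_1} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

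\subsection{Roots of Coxeter groups}\label{subsec2_1}

Consider a real vector space $V$ with basis $\{\alpha_s\mid s\in S\}$ and the symmetric bilinear form given by $\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{s,t})$, where $\pi/\infty=0$.

\begin{thm}[see {\cite[Sections 5.3 and 5.4]{Hum90}}]\label{thm2_1}
The formula $s(v)=v-\langle v,\alpha_s\rangle\alpha_s$ defines a faithful linear action of $W[\Gamma]$ on $V$ that preserves the form.
For $w\in W[\Gamma]$ and $s\in S$, the coordinates of $w(\alpha_s)$ are either all $\ge0$ or all $\le0$.
\end{thm}

The vectors $w(\alpha_s)$ are the \emph{roots}, and those with coordinates $\ge 0$ are \emph{positive}.
Every root $\beta$ satisfies $\langle\beta,\beta\rangle=2$, so $\alpha_s$ is the only positive root proportional to $\alpha_s$.
For $X\subseteq S$, let $V_X$ be the span of $\{\alpha_x\mid x\in X\}$.
Note that $x(V_X)=V_X$ for all $x\in X$.
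Set
\[
D_X=\{w\in W[\Gamma]\mid w^{-1}(\alpha_x)\text{ is positive for all }x\in X\}\,.
\]
This set contains $1$.
The next two lemmas are classical, the first being a form of Deodhar's lemma \cite{Deo77}.

\begin{lem}\label{lem2_2}
Let $w\in D_X$ and $s\in S$.
\begin{itemize}
\item[(1)] If $w(\alpha_s)\in V_X$, then $w(\alpha_s)=\alpha_x$ for some $x\in X$, and $w=xws$.
\item[(2)] If $w(\alpha_s)\notin V_X$, then $ws\in D_X$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $w(\alpha_s)=\sum_{x\in X}\lambda_x\alpha_x$, so that $\alpha_s=\sum_{x\in X}\lambda_x\,w^{-1}(\alpha_x)$.
The nonzero $\lambda_x$ have the same sign and the roots $w^{-1}(\alpha_x)$ are positive, so there is no cancellation in the last sum.
Hence, for $x$ with $\lambda_x\neq0$, the positive root $w^{-1}(\alpha_x)$ is proportional to $\alpha_s$, and therefore equal to it.
Then $wsw^{-1}$ and $x$ both act by $v\mapsto v-\langle v,\alpha_x\rangle\alpha_x$, so they are equal.

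(2) For $x\in X$, the positive root $w^{-1}(\alpha_x)$ is not $\alpha_s$, so it has a strictly positive coordinate on some $\alpha_t$ with $t\ne s$.
Applying $s$ does not change this coordinate, so the root $(ws)^{-1}(\alpha_x)$ is positive.
\end{proof}

The \emph{root sequence} of a word $s_1s_2\cdots s_n$ over $S$ is $(\beta_1,\dots,\beta_n)$, where $\beta_i=s_1\cdots s_{i-1}(\alpha_{s_i})$.

\begin{lem}\label{lem2_3}
Let $s\ne t$ with $m=m_{s,t}\neq\infty$, and let $(\beta_1,\dots,\beta_m)$ be the root sequence of $\Pi(s,t,m)$.
Then $\beta_i$ and $\beta_j$ span $V_{\{s,t\}}$ whenever $i\ne j$, and the root sequence of $\Pi(t,s,m)$ is $(\beta_m,\dots,\beta_1)$.
\end{lem}

\begin{proof}
The form makes $V_{\{s,t\}}$ a Euclidean plane, in which all roots have the same length.
Put $\theta=\pi/m$, and choose polar coordinates so that $\alpha_s$ has argument $0$ and $\alpha_t$ has argument $(m-1)\theta$.
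Then $\beta_1=\alpha_s$ and $\beta_2=s(\alpha_t)$ have arguments $0$ and $\theta$.
Moreover, $\beta_{i+2}=st(\beta_i)$, and $st$ is the rotation through $2\theta$.
So $\beta_i$ has argument $(i-1)\theta\in[0,\pi)$, which proves the first assertion.
Symmetrically, the root sequence of $\Pi(t,s,m)$ starts at $\alpha_t=\beta_m$ and turns by steps of $-\theta$.
\end{proof}

\subsection{Amalgamated products}\label{subsec2_2}

We use the normal form theorem in the following version.

\begin{thm}[see {\cite[Chapter IV, Theorem 2.6]{LS77}}]\label{thm2_4}
Let $H$ be a common subgroup of two groups $G_1$ and $G_2$.
A nonempty product of elements taken alternately from $G_1\setminus H$ and $G_2\setminus H$ is nontrivial in $G_1*_HG_2$.
\end{thm}

\section{Retractions onto standard parabolic subgroups}\label{sec3}

A letter of $\cA$ is determined by its \emph{symbol} $a\in\{\sigma,\sigma^{-1},\tau\}$ and its \emph{index} $s\in S$, and we denote it by $a(s)$.
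With the convention $\tau^{-1}=\tau$, the group $\VA[\Gamma]$ is presented as a monoid by the generating set $\cA$ and the relations
\begin{gather}
a(s)\,a^{-1}(s)=1\,,\label{eq3_1}\\
\underbrace{a_1(s)\,a_2(t)\,a_3(s)\cdots}_{m\text{ letters}}
=\underbrace{a_m(t)\,a_{m-1}(s)\,a_{m-2}(t)\cdots}_{m\text{ letters}}\,.\label{eq3_2}
\end{gather}
In \eqref{eq3_1}, $a(s)$ is any letter.
In \eqref{eq3_2}, $s\ne t$, $m=m_{s,t}\ne\infty$, and $(a_1,\dots,a_m)$ is one of $(\sigma,\dots,\sigma)$, $(\tau,\dots,\tau)$ and $(\sigma,\tau,\dots,\tau)$.

Fix $X\subseteq S$.
By Lemma \ref{lem2_2}, the following rule defines a right action of the free monoid $\cA^*$ on the set $\VA[\Gamma_X]\times D_X$:
\begin{equation}\label{eq3_3}
(g,w)\cdot a(s)=
\begin{cases}
(g\,a(x),\,w)&\text{if }w(\alpha_s)=\alpha_x\text{ with }x\in X\,,\\
(g,\,ws)&\text{if }w(\alpha_s)\notin V_X\,.
\end{cases}
\end{equation}
In the first case we say that the letter $a(s)$ is \emph{kept}, with \emph{output} $a(x)$.
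In the second case we say that it is \emph{erased}.

\begin{prop}\label{prop3_1}
The action \eqref{eq3_3} factors through $\VA[\Gamma]$.
\end{prop}

\begin{proof}
Fix $(g,w)$.
We begin with \eqref{eq3_1}.
If $w(\alpha_s)=\alpha_x$ with $x\in X$, then $a(s)\,a^{-1}(s)$ sends $(g,w)$ to $(g\,a(x)\,a^{-1}(x),w)=(g,w)$.
Otherwise neither $w(\alpha_s)$ nor $ws(\alpha_s)=-w(\alpha_s)$ lies in $V_X$, and the result is $(g,wss)=(g,w)$.

Before turning to \eqref{eq3_2}, let any word, with indices $s_1,\dots,s_n$, act on $(g,w)$.
In the first case of \eqref{eq3_3} the new second coordinate $w$ can be written $xws$, by Lemma \ref{lem2_2}\,(1).
So, after $i$ letters, the second coordinate is
\begin{equation}\label{eq3_4}
x_k\cdots x_1\,w\,s_1\cdots s_i\,,
\end{equation}
where $x_1,\dots,x_k\in X$ are the indices of the outputs so far.
Since $x_k\cdots x_1$ maps $V_X$ onto itself, \emph{the $i$-th letter is kept if and only if $w(\beta_i)\in V_X$}, where $(\beta_1,\dots,\beta_n)$ is the root sequence of $s_1\cdots s_n$.
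Furthermore, if it is the first letter to be kept, then the index $x$ of its output is given by $\alpha_x=w(\beta_i)$.

Now consider \eqref{eq3_2}.
Let $\Delta=\Pi(s,t,m)=\Pi(t,s,m)\in W[\Gamma]$, and let $\beta_1,\dots,\beta_m$ be as in Lemma \ref{lem2_3}.
The $i$-th letter of the left-hand side and the $(m+1-i)$-th letter of the right-hand side have the same symbol $a_i$ and, by that lemma, the same root $\beta_i$.
Let $I=\{i\mid w(\beta_i)\in V_X\}$.

\emph{Case 1: $I=\emptyset$.}
All letters are erased, and both sides send $(g,w)$ to $(g,w\Delta)$.

\emph{Case 2: $I=\{i\}$.}
On each side exactly one letter is kept, and its output is $a_i(x)$, where $\alpha_x=w(\beta_i)$.
By \eqref{eq3_4}, both sides send $(g,w)$ to $(g\,a_i(x),xw\Delta)$.

\emph{Case 3: $|I|\ge2$.}
By Lemma \ref{lem2_3}, $w(V_{\{s,t\}})\subseteq V_X$.
So, by Lemma \ref{lem2_2}\,(1), $w(\alpha_s)=\alpha_x$ and $w(\alpha_t)=\alpha_y$ for some $x,y\in X$.
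We have $m_{x,y}=m$ because $\langle\alpha_x,\alpha_y\rangle=\langle\alpha_s,\alpha_t\rangle$.
By \eqref{eq3_3}, the second coordinate stays equal to $w$, and the two sides multiply $g$ by
\[
a_1(x)\,a_2(y)\,a_3(x)\cdots\quad\text{and}\quad a_m(y)\,a_{m-1}(x)\,a_{m-2}(y)\cdots\,,
\]
respectively.
These are the two sides of a defining relation of $\VA[\Gamma_X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_2}]
Let $\omega\in\cA^*$ act on $(1,1)$, and define $\pi_X^*(\omega)\in\cA_X^*$ to be the word formed by the successive outputs.
For $x\in X$ we have $(g,1)\cdot a(x)=(g\,a(x),1)$, with output $a(x)$, which gives (1).
The word $\pi_X^*(\omega)$ represents the first coordinate of $(1,1)\cdot\omega$, so (2) follows from Proposition \ref{prop3_1}.

To compute $\pi_X^*(\omega)$, it suffices to keep track of the matrix of the second coordinate $w$ acting on $V$ and, at each letter $a(s)$, to compare the column $w(\alpha_s)$ with the vectors $\alpha_x$, $x\in X$.
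The entries lie in the fixed number field generated by the numbers $\cos(\pi/m_{s,t})$, where arithmetic and equality tests are effective.
\end{proof}

\begin{rem}\label{rem3_2}
Two further properties, not needed below, follow from Corollary \ref{corl1_3}\,(2) and the construction.
\begin{itemize}
\item[(1)]
If $\omega\in\cA_Y^*$ with $Y\subseteq S$, then every root $w(\alpha_s)$ met in computing $\pi_X^*(\omega)$ lies in $V_Y$, so $\pi_X^*(\omega)\in\cA_{X\cap Y}^*$.
Hence $\VA_X[\Gamma]\cap\VA_Y[\Gamma]=\VA_{X\cap Y}[\Gamma]$, which is \cite[Theorem 1.2]{GGP26}.
\item[(2)]
If $\omega\notin\cA_X^*$, then its first letter outside $\cA_X$ is erased, so $\pi_X^*(\omega)$ is shorter than $\omega$.
Hence every shortest word representing an element of $\VA_X[\Gamma]$ lies in $\cA_X^*$.
This is the virtual analogue of the convexity theorem of \cite{CP14}.
\end{itemize}
\end{rem}

\section{Word problem}\label{sec4}

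\begin{proof}[Proof of Theorem \ref{thm1_1}]
Corollary \ref{corl1_3}\,(1) allows us to identify $\VA[\Gamma_X]$ with $\VA_X[\Gamma]$ for every $X\subseteq S$.
In particular, each $\Gamma_X$ inherits the hypothesis of the theorem, and we may use induction on $|S|$.
If $S$ is free of infinity, there is nothing to prove.
Otherwise, pick $s,t\in S$ with $m_{s,t}=\infty$, and put $X=S\setminus\{s\}$, $Y=S\setminus\{t\}$ and $Z=X\cap Y$.
No defining relation involves both indices $s$ and $t$, and $\VA[\Gamma_Z]$ embeds in $\VA[\Gamma_X]$ and in $\VA[\Gamma_Y]$, so
\[
\VA[\Gamma]=\VA[\Gamma_X]*_{\VA[\Gamma_Z]}\VA[\Gamma_Y]\,.
\]
Both factors have a solvable word problem, by induction.

Given $\omega\in\cA^*$, cut it into blocks $\omega=\omega_1\cdots\omega_n$ that belong alternately to $\cA_X^*$ and $\cA_Y^*$.
If $n\le1$, the algorithm of one of the factors decides whether $\overline\omega=1$.
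If $n\ge2$, test for each $i$ whether $\overline{\omega_i}=\overline{\pi_Z^*(\omega_i)}$, using the algorithm of the factor to which $\omega_i$ is assigned.
If all tests fail, then no $\overline{\omega_i}$ lies in $\VA[\Gamma_Z]$ by Corollary \ref{corl1_3}\,(2), and $\overline\omega\ne1$ by Theorem \ref{thm2_4}.
If the test succeeds for some $i$, replace $\omega_i$ by $\pi_Z^*(\omega_i)$.
This word lies in both $\cA_X^*$ and $\cA_Y^*$, so it merges with the adjacent block or blocks.
We obtain an alternating decomposition with fewer blocks that still represents $\overline\omega$, and we repeat.
After at most $n$ rounds, we have decided whether $\overline\omega=1$.
\end{proof}

\begin{thebibliography}{DGM24}

\bibitem[BPT23]{BPT23}
P. Bellingeri, L. Paris, A.-L. Thiel,
\emph{Virtual Artin groups},
Proc. Lond. Math. Soc. (3) 126 (2023), 192--215.

\bibitem[BP23]{BP23}
M. A. Blufstein, L. Paris,
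\emph{Parabolic subgroups inside parabolic subgroups of Artin groups},
Proc. Amer. Math. Soc. 151 (2023), 1519--1526.

\bibitem[CP14]{CP14}
R. Charney, L. Paris,
\emph{Convexity of parabolic subgroups in Artin groups},
Bull. Lond. Math. Soc. 46 (2014), 1248--1255.

\bibitem[Deo77]{Deo77}
V. V. Deodhar,
\emph{Some characterizations of Bruhat ordering on a Coxeter group and determination of the relative M\"obius function},
Invent. Math. 39 (1977), 187--198.

\bibitem[DGM24]{DGM24}
F. Digne, E. Godelle, J. Michel,
\emph{Retraction to a parabolic subgroup and applications},
arXiv:2407.07459 (2024).

\bibitem[GGP26]{GGP26}
J. G\'alvez Mateos, F. Gavazzi, L. Paris,
\emph{Parabolic subgroups and word problem in virtual Artin groups},
arXiv:2602.23819 (2026).

\bibitem[God23]{God23}
E. Godelle,
\emph{On parabolic subgroups of Artin--Tits groups},
J. Algebra 632 (2023), 520--534.

\bibitem[GP12]{GP12}
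E. Godelle, L. Paris,
\emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups},
Math. Z. 272 (2012), 1339--1364.

\bibitem[Hum90]{Hum90}
J. E. Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge Stud. Adv. Math. 29, Cambridge University Press, 1990.

\bibitem[Kau99]{Kau99}
L. H. Kauffman,
\emph{Virtual knot theory},
European J. Combin. 20 (1999), 663--690.

\bibitem[LS77]{LS77}
R. C. Lyndon, P. E. Schupp,
\emph{Combinatorial group theory},
Ergeb. Math. Grenzgeb. 89, Springer, 1977.

\end{thebibliography}

\end{document}
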